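\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\init}{in}

\begin{document}
\title{Sharp uniform bounds for the local cohomology of $F$-pure local rings}
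\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be an $F$-pure local ring of embedding dimension at most $n$. We prove that for $i<n$ the length of $H^i_\m(R)$ as a module with Frobenius action is at most $\sum_{j=0}^i\binom nj\binom{n-j-1}{i-j}$. For $i\geq1$, equality holds exactly when $\widehat R$ is defined by all squarefree monomials of degree $i+1$ in $n$ variables. We also embed the lattice of Frobenius compatible submodules of $H^i_\m(R)$ in an explicit finite lattice that depends only on $n$, $i$ and the characteristic. This makes L.~Ma's finiteness theorem uniform and effective. Finally, we extend the length bound to all stably FH-finite standard graded rings.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring of characteristic $p>0$. Frobenius acts on the modules $H^i_\m(R)$, and the submodules it preserves are called \emph{$F$-compatible}. Enescu and Hochster \cite{EH} showed that there are finitely many of them when $R$ is a face ring, or is $F$-pure and Gorenstein (see also \cite{Sh}). Answering their question, Ma \cite[Theorem 1.1]{Ma} proved finiteness for every $F$-pure local ring. His proof gives no bound on the number of $F$-compatible submodules. Nor does it bound the length $\ell_F(H^i_\m(R))$, the largest length of a chain of such submodules.

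Several related bounds are known. If $R$ is $F$-finite and $F$-pure of embedding dimension $n$, Schwede and Tucker \cite{ST} showed that at most $\binom nj$ primes of dimension $j$ are compatible with a given Frobenius splitting. Huneke and Watanabe \cite{HW} proved that the multiplicity is at most $\binom n{\dim R}$; see \cite{KZ,HQ} for extensions. Katzman, Ma, Smirnov and Zhang \cite{KMSZ} studied the length itself. For $F$-pure rings they bound it from \emph{below} by a number of compatible primes, and they prove equality in the quasi-Gorenstein case, where \cite{ST} therefore gives an upper bound. Their other upper bounds involve the degrees of the defining equations, or the dimensions of Frobenius stable parts when the non-$F$-rational locus is small; see \cite{HuW} for recent work in this direction. The difficulty in general is that one prime may annihilate many composition factors.

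We show that the embedding dimension controls these factors too, and we find the optimal bound. For $0\leq j\leq i<n$ put
\[
b_j=\binom{n-j-1}{i-j},\qquad L(n,i)=\sum_{j=0}^i\binom nj b_j,
\]
and let
\[
\Sigma_{n,i}=k[[x_1,\dots,x_n]]/(\text{all squarefree monomials of degree } i+1).
\]
The ring $\Sigma_{n,i}$ is a completed face ring, so it is $F$-pure. Our first main result is the following.

\begin{theorem}\label{main1}
Let $(R,\m,k)$ be an $F$-pure local ring of embedding dimension at most $n$, and let $0\leq i<n$. Then
\[
\ell_F(H^i_\m(R))\leq L(n,i).
\]
For $i\geq1$, equality holds if and only if $\widehat R\cong\Sigma_{n,i}$.
\end{theorem}

For instance, $L(n,1)=2n-1$, $L(n,2)=2n^2-4n+1$ and $L(n,n-1)=2^n-1$. In all cases $L(n,i)\leq 2^i\binom ni\leq3^n$. The range $i<n$ is no restriction: for $i\geq n$ the module is zero, unless $R$ is regular of dimension $i=n$, when it is simple.

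Our second main result concerns the submodules themselves. Let $\Sub(b)$ be the lattice of subspaces of $\Fp^{\,b}$, and let $G_p(b)$ be its cardinality.

\begin{theorem}\label{main2}
With $R$, $n$ and $i$ as in Theorem \ref{main1}, the $F$-compatible submodules of $H^i_\m(R)$ form a lattice isomorphic to a sublattice of $\prod_{j=0}^i\Sub(b_j)^{\binom nj}$. In particular, their number is at most
\[
B_p(n,i)=\prod_{j=0}^iG_p(b_j)^{\binom nj}.
\]
The largest number $N_p(n,i)$ attained by such a ring is at least $B_p(n,i)^{1/(i+1)}$. If $n\to\infty$ and $1\leq i=o(\sqrt n)$, then, uniformly in $p$,
\[
\log_pN_p(n,i)=\Big(\frac14+o(1)\Big)\binom{n-1}{i}^2.
\]
\end{theorem}

Thus we determine the maximal length exactly. We do not determine $N_p(n,i)$ exactly; see Question \ref{questions}.

A local ring is \emph{stably FH-finite} if Ma's finiteness conclusion holds for it and for all power series rings over it. This is weaker than $F$-purity \cite[Section 6]{Ma}. For graded rings it already suffices for the length bound.

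\begin{theorem}\label{main3}
Let $R$ be a standard graded $k$-algebra generated by $n$ linear forms, with homogeneous maximal ideal $\m$. If $R_\m$ is stably FH-finite, then $\ell_F(H^i_\m(R))\leq L(n,i)$ for $0\leq i<n$.
\end{theorem}

All rings are Noetherian of characteristic $p$, and $q=p^e$. The \emph{dimension} of a prime $P$ of $R$ means $\dim R/P$. Section 2 collects the results we use from \cite{Ma} and \cite{ST}. Section 3 contains the main new step, a bound for the composition factors supported at the closed point. It rests on an extension of a containment of Huneke and Watanabe to sequences shorter than a system of parameters. In Section 4 we localize to obtain the upper bounds in Theorems \ref{main1} and \ref{main2}, and in Section 5 we treat the case of equality. Theorem \ref{main3} is proved in Section 6. The examples in Section 7 supply the lower bounds.

\section{Anti-nilpotency and compatible ideals}

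An \emph{$R\{F\}$-module} is an $R$-module $W$ with an additive map $F$ such that $F(ry)=r^pF(y)$. It is \emph{anti-nilpotent} if $F$ is injective on $W/N$ for every $F$-compatible submodule $N$. By \cite[Theorem 4.15]{EH}, $R$ is stably FH-finite if and only if all $H^i_\m(R)$ are anti-nilpotent.

A \emph{splitting} of $R$ is an additive map $\varphi\colon R\to R$ with $\varphi(r^ps)=r\varphi(s)$ and $\varphi(1)=1$. Every complete $F$-pure local ring has one. We use Ma's theorem in the following form.

\begin{theorem}[{\cite[Theorem 3.7]{Ma}}]\label{antinil}
If a local ring $(R,\m)$ has a splitting, then every $H^i_\m(R)$ is anti-nilpotent.
\end{theorem}

An ideal $\fa$ is a \emph{$\varphi$-ideal} if $\varphi(\fa)\subseteq\fa$, and a \emph{$\varphi$-prime} if it is also prime. All $\varphi$-ideals are radical. Their sums, intersections and minimal primes are again $\varphi$-ideals \cite[Proposition 1.2.1]{BK}. Hence the next theorem applies to the set of $\varphi$-primes.

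\begin{theorem}[{\cite[Theorem 4.2]{ST}}]\label{STbound}
Let $R$ be an excellent local ring of embedding dimension at most $n$. Let $\mathcal Q$ be a set of primes such that the set of finite intersections of members of $\mathcal Q$ is closed under sums. Then at most $\binom nj$ members of $\mathcal Q$ have dimension $j$.
\end{theorem}

A splitting acts on \v Cech complexes, and hence on local cohomology. This action satisfies
\begin{equation}\label{projection}
\varphi(r^py)=r\varphi(y),\qquad \varphi(rF(y))=\varphi(r)y .
\end{equation}
In particular, $\varphi\circ F$ is the identity.

\begin{lemma}\label{stable}
Let $\varphi$ be a splitting of $(R,\m)$, and let $N\subseteq N'$ be $F$-compatible submodules of $H^i_\m(R)$. Then $\varphi(N)\subseteq N$, and $\Ann(N'/N)$ is a $\varphi$-ideal. If $N'/N$ is a simple $R\{F\}$-module, its annihilator is prime.
\end{lemma}
\begin{proof}
The $R$-span $RF(N)$ is $F$-compatible, and $F$ kills $N/RF(N)$. So $N=RF(N)$ by Theorem \ref{antinil}, and \eqref{projection} gives $\varphi(N)\subseteq N$. If $r\in\Ann(N'/N)$ and $y\in N'$, then $\varphi(r)y=\varphi(rF(y))\in\varphi(N)\subseteq N$.

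Finally, let $Q=N'/N$ be simple. For each $r\in R$ the submodule $rQ$ is $F$-compatible, so it is $0$ or $Q$. Thus $\Ann Q$ is prime.
\end{proof}

We need two standard operations. The first enlarges the residue field. If $R$ has embedding dimension at most $n$, write $\widehat R=k[[X_1,\dots,X_n]]/I$ and set
\[
R'=\overline k[[X_1,\dots,X_n]]/I\,\overline k[[X_1,\dots,X_n]].
\]
This ring is complete and $F$-finite. It is faithfully flat over $R$, and its maximal ideal is $\m R'$.

\begin{lemma}\label{basechange}
If $R$ is $F$-pure, so is $R'$. The map $N\mapsto R'\otimes_RN$ embeds the lattice of $F$-compatible submodules of $H^i_\m(R)$ in that of $H^i_{\m R'}(R')$. For an Artinian $R$-module $Q$, the module $R'\otimes_RQ$ has the same length as $Q$, and its annihilator is $(\Ann_{\widehat R}Q)R'$.
\end{lemma}
\begin{proof}
Completion preserves $F$-purity. By Fedder's criterion \cite[Theorem 1.12]{Fe}, $F$-purity of $\widehat R$ means that $(I^{[p]}:I)\not\subseteq(X_1^p,\dots,X_n^p)$. This condition persists under the faithfully flat extension of power series rings. The other claims follow from faithful flatness. For the annihilator, note that the Matlis dual of $R'\otimes_R Q$ is $R'\otimes_{\widehat R}Q^\vee$, and $Q^\vee$ is finitely generated.
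\end{proof}

The second operation is localization on the dual side. Let $R$ be complete and $F$-finite, and let $P$ be a prime of dimension $j$. For an Artinian $R\{F\}$-module $Q$ put
\[
T_P(Q)=\big((Q^\vee)_P\big)^{\vee_P},
\]
where $\vee$ and $\vee_P$ denote Matlis duality over $R$ and $R_P$. Duality exchanges Frobenius actions with Cartier module structures \cite[Proposition 5.2]{BB}, and the latter localize. As in the proof of \cite[Theorem 4.6]{Ma}, this makes $T_P$ an exact functor to Artinian $R_P\{F\}$-modules, and local duality gives
\begin{equation}\label{localdual}
T_P(H^i_\m(R))\cong H^{i-j}_{PR_P}(R_P)
\end{equation}
with its natural Frobenius action. If $P$ is a minimal prime of $\Ann Q$, then $T_P(Q)$ is nonzero and has finite length over $R_P$.

\section{A bound at the closed point}

In this section $R=k[[X_1,\dots,X_n]]/I$ with $k$ algebraically closed, and $0\leq i<n$. Recall that the Frobenius closure $J^F$ of an ideal $J$ consists of the $r$ with $r^q\in J^{[q]}$ for some $q$. It equals $J$ when $R$ is $F$-pure.

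Huneke and Watanabe \cite[Theorem 3.2]{HW} proved that $\m^{d+1}\subseteq J$ when $R$ is $F$-pure of dimension $d$ and $J$ is a minimal reduction of $\m$. We need a version for ideals $J$ that are not $\m$-primary. It holds without assumptions on $R$.

\begin{proposition}\label{key}
There is a basis $x_1,\dots,x_n$ of the $k$-span of the $X_t$ such that $J=(x_1,\dots,x_i)R$ has the following properties.
\begin{enumerate}
\item The sequence $x_1,\dots,x_i$ is regular in $R_P$ for every prime $P$ with $J\subseteq P\neq\m$.
\item $(J:\m^\infty)\cap\m^{i+1}\subseteq J^F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y$ be the blowup of $\Spec R$ at $\m$, with exceptional divisor $E$ and ample line bundle $\cL=\m\cO_Y$. The linear forms in the $X_t$ generate $\cL$. So those that vanish, as sections of $\cL$, at a given point of $Y$ form a proper $k$-subspace.

Suppose $x_1,\dots,x_t$ have been chosen, with $t<n$, and let $Y_t\subseteq Y$ be their zero scheme as sections of $\cL$. As $k$ is infinite, we can choose $x_{t+1}$ outside their span so that it vanishes at no associated point of $Y_t$ or of $Y_t\cap E$. Then $x_1,\dots,x_i$ is a regular sequence at each point of $Y_i$. Since $Y\setminus E$ is the punctured spectrum of $R$, this gives (1).

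At a point of $Y_i\cap E$, a local equation of $E$ followed by $x_1,\dots,x_i$ is also a regular sequence. Permuting it shows that the equation of $E$ is a nonzerodivisor on $Y_i$. Hence \emph{no associated point of $Y_i$ lies on $E$.}

Now let $r\in(J:\m^\infty)\cap\m^{i+1}$, viewed as a section of $\cL^{i+1}$. Its restriction to $Y_i\setminus E$ is zero, so its restriction to $Y_i$ is zero. If $\cJ$ denotes the ideal sheaf of $Y_i$, it follows that
\[
r^q\in H^0(Y,\cJ^{[q]}\otimes\cL^{(i+1)q})\quad\text{for all }q.
\]
If $i=0$, then $\cJ=0$. Otherwise the Koszul complex of $x_1^q,\dots,x_i^q$ gives an exact sequence
\[
0\to\cL^{q}\to(\cL^{2q})^{\oplus i}\to\cdots\to(\cL^{(i-1)q})^{\oplus\binom i2}\to(\cL^{iq})^{\oplus i}\to\cJ^{[q]}\otimes\cL^{(i+1)q}\to0 ,
\]
in which the $s$-th term of the resolution is a sum of copies of $\cL^{(i+1-s)q}$, for $1\leq s\leq i$. Every exponent is at least $q$.

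Choose $q$ so large that, for all $t\geq q$, the sheaf $\cL^t$ has no higher cohomology and $H^0(Y,\cL^t)=\m^t$. Then the last map is surjective on global sections. Therefore $r^q\in J^{[q]}\m^{iq}$, and $r\in J^F$.
\end{proof}

We fix these elements $x_t$ and the ideal $J$ for the rest of the section.

\begin{corollary}\label{socle}
If $R$ is $F$-pure, then $\dim_k\Soc(R/J)\leq\binom{n-1}{i}$.
\end{corollary}
\begin{proof}
Put $A=R/(J+\m^{i+1})$. Proposition \ref{key} gives
\[
(J:\m)\cap(J+\m^{i+1})=J+\big((J:\m)\cap\m^{i+1}\big)=J.
\]
So $\Soc(R/J)$ embeds in $A$, and its image lies in $0:_Ax_n$. Since $A$ has finite length, $0:_Ax_n$ and $A/x_nA$ have the same length. The ring $A/x_nA$ is spanned by the monomials of degree at most $i$ in $x_{i+1},\dots,x_{n-1}$, and there are $\binom{n-1}{i}$ of them.
\end{proof}

For an abelian group $U$ with an endomorphism $\varphi$, write $U^\varphi$ for the subgroup of fixed elements. We recall some semilinear algebra. Let $U$ be a finite-dimensional $k$-vector space, and suppose $\varphi(\lambda^pu)=\lambda\varphi(u)$ for $\lambda\in k$. Then $U$ is the direct sum of a part on which $\varphi$ is nilpotent and a part on which it is bijective. By Lang's theorem the second part is $k\otimes_{\Fp}U^\varphi$. Consequently:
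\begin{itemize}
\item $\dim_{\Fp}U^\varphi\leq\dim_kU$, with equality if $\varphi$ is surjective;
\item $\varphi-1$ is surjective on $U$, so $U\mapsto U^\varphi$ is exact on such spaces.
\end{itemize}

\begin{theorem}\label{closedpoint}
Let $\varphi$ be a splitting of $R$, and put $H=H^i_\m(R)$.
\begin{enumerate}
\item $\dim_{\Fp}H^\varphi\leq\binom{n-1}{i}$.
\item On $F$-compatible submodules of $H$, the map $N\mapsto N^\varphi$ preserves sums and intersections.
\item If $N\subsetneq N'$ are $F$-compatible and $N'/N$ has finite length over $R$, then $N^\varphi\neq(N')^\varphi$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{key}(1), the modules $H^t_J(R)$ with $t<i$ are supported at $\m$. The spectral sequence $H^s_\m(H^t_J(R))\Rightarrow H^{s+t}_\m(R)$ therefore identifies $H$ with the $\m$-torsion submodule of $H^i_J(R)$, as in \cite{NS}. By naturality, this identification respects $F$ and $\varphi$.

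Put $x=x_1\cdots x_i$. Elements of $H^i_J(R)=\varinjlim R/(x_1^a,\dots,x_i^a)$ are written $[r/x^a]$, and $\varphi^e[r/x^q]=[\varphi^e(r)/x]$. Define
\[
K=\{[r/x]\mid r\in J:\m\}\subseteq H.
\]
This is a quotient of $\Soc(R/J)$, so $\dim_kK\leq\binom{n-1}{i}$ by Corollary \ref{socle}. We claim that
\begin{equation}\label{contract}
\varphi(K)\subseteq K,\qquad\text{and for each }y\in H\text{ we have }\varphi^e(y)\in K\text{ for }e\gg0.
\end{equation}

Suppose $y=[r/x^q]$ with $\m^{[q]}r\subseteq J^{[q]}$. Then
\[
\m\,\varphi^e(r)\subseteq\varphi^e(\m^{[q]}r)\subseteq\varphi^e(J^{[q]})\subseteq J,
\]
so $\varphi^e(y)\in K$. An element $[s/x]$ of $K$ has such a representation with $q=p$ and $r=sx^{p-1}$. An arbitrary $y\in H$ is killed by some $\m^c$, so it can be written $[s/x^a]$ with $\m^cs\subseteq(x_1^a,\dots,x_i^a)$. It then has such a representation, with $r=sx^{q-a}$, for every $q\geq\max(a,c)$. This proves \eqref{contract}.

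In particular $H^\varphi=K^\varphi$, which gives (1).

For (2), intersections are clearly preserved. Let $y=y_1+y_2$ be fixed by $\varphi$, with $y_t\in N_t$ and $N_1,N_2$ $F$-compatible. By Lemma \ref{stable} and \eqref{contract},
\[
y=\varphi^e(y_1)+\varphi^e(y_2)\in(N_1\cap K)+(N_2\cap K)\quad\text{for }e\gg0.
\]
Applying exactness to the surjection from $(N_1\cap K)\oplus(N_2\cap K)$ onto this sum gives $y\in N_1^\varphi+N_2^\varphi$.

For (3), the quotient $Q=N'/N$ is a nonzero finite-dimensional $k$-vector space. The map $\varphi$ acts on it by Lemma \ref{stable}, and surjectively because $\varphi\circ F$ is the identity. Choose $0\neq z\in Q^\varphi$ and a lift $y\in N'$. For $e\gg0$, the element $\varphi^e(y)$ is a lift of $z$ lying in $N'\cap K$. Applying exactness to the surjection from $N'\cap K$ onto its image in $Q$, we lift $z$ to an element of $(N')^\varphi$. That element is not in $N$.
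\end{proof}

\section{$F$-pure implies uniformly FH-finite}

We now apply Theorem \ref{closedpoint} at each $\varphi$-prime.

\begin{theorem}\label{embedding}
Let $R=k[[X_1,\dots,X_n]]/I$ with $k$ algebraically closed, and let $\varphi$ be a splitting of $R$. Let $0\leq i<n$ and $H=H^i_\m(R)$. For each $\varphi$-prime $P$ of dimension $j\leq i$ there is a lattice homomorphism $V_P$ from the $F$-compatible submodules of $H$ to $\Sub(b_j)$, and these maps have the following property.

If $N\subsetneq N'$ are $F$-compatible and $P$ is a minimal prime of $\Ann(N'/N)$, then $P$ is a $\varphi$-prime of dimension at most $i$, and $V_P(N)\subsetneq V_P(N')$.
\end{theorem}
\begin{proof}
Let $P$ be a $\varphi$-prime of dimension $j\leq i$. The ring $R_P$ is $F$-pure and is a quotient of a regular local ring of dimension $n-j$. Form the $F$-pure ring $A=(R_P)'$ of Lemma \ref{basechange}, presented with $n-j$ variables. Choose any splitting $\psi$ of $A$, and put
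\[
V_P(N)=\big(A\otimes_{R_P}T_P(N)\big)^\psi\subseteq H^{i-j}_{PA}(A)^\psi ,
\]
using \eqref{localdual}. Since $i-j<n-j$, Theorem \ref{closedpoint}(1) shows that the space on the right has dimension at most $\binom{n-j-1}{i-j}=b_j$ over $\Fp$. We identify it with a subspace of $\Fp^{\,b_j}$. The functor $A\otimes_{R_P}T_P(-)$ is exact, so $V_P$ preserves sums and intersections by Theorem \ref{closedpoint}(2).

Now let $P$ be a minimal prime of $\Ann(N'/N)$. It is a $\varphi$-prime by Lemma \ref{stable}. The module $T_P(N'/N)$ is a nonzero subquotient of $T_P(H)$, so $\dim R/P\leq i$ by \eqref{localdual}. It also has finite length, and hence $A\otimes_{R_P}T_P(N'/N)$ is nonzero of finite length. Theorem \ref{closedpoint}(3) now gives $V_P(N)\neq V_P(N')$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main1} and \ref{main2}]
By Lemma \ref{basechange} we may replace $R$ by $R'$. Consider the lattice homomorphism $V=(V_P)_P$. By Theorem \ref{embedding} it preserves strict inclusions. It is therefore injective: if $V(N)=V(N')$, then both equal $V(N\cap N')$, so $N=N\cap N'=N'$.

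By Theorem \ref{STbound}, at most $\binom nj$ of the primes $P$ have dimension $j$. Thus $V$ embeds our lattice in $\prod_{j=0}^i\Sub(b_j)^{\binom nj}$. This product has $B_p(n,i)$ elements, and its longest chains have length $L(n,i)$.
\end{proof}

\begin{corollary}\label{factors}
In the setting of Theorem \ref{embedding}, the annihilator of each composition factor of the $R\{F\}$-module $H$ is a $\varphi$-prime of dimension at most $i$. A prime of dimension $j$ is the annihilator of at most $b_j$ factors in a composition series.
\end{corollary}
\begin{proof}
The annihilators are prime by Lemma \ref{stable}. Along the series, $\dim V_P$ increases at each factor with annihilator $P$.
\end{proof}

\begin{remark}
Let $S=k[[X_1,\dots,X_n]]$, and let $R=S/I$ be $F$-pure. Lyubeznik's functor \cite[Theorem 4.2 and Example 4.8]{Ly} is exact, takes $H^i_\m(R)$ to $H^{n-i}_I(S)$, and takes simple modules with nonzero Frobenius action to simple $F$-modules. Hence the $F$-module length of $H_I^{n-i}(S)$, studied in \cite{KMSZ}, is at most $L(n,i)$. This bound is also sharp.
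\end{remark}

\section{Maximal length implies Stanley--Reisner}

Example \ref{skeleton} shows that $\Sigma_{n,i}$ attains the bound in Theorem \ref{main1}. Here we prove the converse. The choice of coordinates below adapts the transversality argument of \cite[Section 4]{ST}.

\begin{theorem}
Let $(R,\m,k)$ be a complete $F$-pure local ring of embedding dimension at most $n$, and let $1\leq i<n$. If $\ell_F(H^i_\m(R))=L(n,i)$, then $R\cong\Sigma_{n,i}$.
\end{theorem}
\begin{proof}
Write $R=S/I$ with $S=k[[X_1,\dots,X_n]]$, and fix a splitting $\varphi$ of $R$. We regard ideals of $R$ as ideals of $S$ containing $I$, and write $\m$ for the maximal ideal of either ring.

\emph{Step 1. For each $j\leq i$ there are exactly $\binom nj$ $\varphi$-primes of dimension $j$, and those of dimension $i$ are minimal primes of $R$.}

Tensor a composition series of $H^i_\m(R)$ with $R'$. The result is a strict chain of length $L(n,i)$, so it is a composition series, by the upper bound for $R'$. Every $b_j$ is positive. Hence Corollary \ref{factors} and Theorem \ref{STbound} force exactly $\binom nj$ distinct primes of dimension $j$ to occur as annihilators of its factors.

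By Lemmas \ref{basechange} and \ref{stable}, these primes have the form $PR'$, where $P$ is a $\varphi$-prime of $R$ of dimension $j$. Theorem \ref{STbound} shows that $R$ has no other $\varphi$-primes of that dimension.

If $j=i$, then \eqref{localdual} shows that $R'_{PR'}$ has depth zero. Since $R'$ is reduced, $PR'$ is a minimal prime. By going down, $P$ is minimal too.

\emph{Step 2. In suitable coordinates, the $\varphi$-primes of dimension at most $i$ are the ideals $\fp_\sigma=(x_t\mid t\notin\sigma)$ with $\sigma\subseteq\{1,\dots,n\}$ and $|\sigma|\leq i$.}

Let $P_1,\dots,P_n$ be the $\varphi$-primes of dimension one. Let $\fa_t$ be the intersection of the finitely many $\varphi$-primes not contained in $P_t$; these include $\m$ and the $P_s$ with $s\neq t$. The ideal $\fa_t+P_t$ is proper and radical, and it strictly contains $P_t$. So it equals $\m$, and we can choose
\[
x_t\in\fa_t\setminus(P_t+\m^2).
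\]
Since $x_s\in P_t$ for $s\neq t$, the elements $x_1,\dots,x_n$ are linearly independent modulo $\m^2$. Thus $S=k[[x_1,\dots,x_n]]$.

For a $\varphi$-prime $P$, put $\sigma(P)=\{t\mid P\subseteq P_t\}$. By construction $P\supseteq\fp_{\sigma(P)}$. Therefore $|\sigma(P)|\geq\dim S/P$, with equality only if $P=\fp_{\sigma(P)}$.

Fix $1\leq j\leq i$. Theorem \ref{STbound}, applied to $R_{P_t}$, shows that $P_t$ contains at most $\binom{n-1}{j-1}$ of the $\varphi$-primes of dimension $j$. Summing over the $\binom nj$ $\varphi$-primes $P$ of dimension $j$, we obtain
\[
j\binom nj\leq\sum_P|\sigma(P)|\leq n\binom{n-1}{j-1}=j\binom nj .
\]
Hence each such $P$ equals some $\fp_\sigma$ with $|\sigma|=j$. By counting, every such $\fp_\sigma$ occurs.

\emph{Step 3. The ring $R$ has no other minimal primes.}

Put $\fa=\bigcap_{|\sigma|=i}\fp_\sigma$, the ideal generated by the squarefree monomials of degree $i+1$. Suppose $Q$ is a minimal prime of $I$ different from all $\fp_\sigma$ with $|\sigma|=i$. Let $P$ be a minimal prime of the $\varphi$-ideal $Q+\fa$. By Step 2, $P=\fp_\tau$ with $|\tau|\leq i$. In fact $|\tau|<i$, since otherwise $P$ would be minimal over $I$ by Step 1, and so equal to $Q$.

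Each generator of $\fa$ now involves at least two variables outside $\tau$, so $\fa\subseteq P^2$. On the other hand $(Q+\fa)S_P=PS_P$, because $Q+\fa$ is radical. Nakayama's lemma gives $Q=P$. But $P$ strictly contains some $\fp_\sigma$ with $|\sigma|=i$, which contradicts the minimality of $Q$.

Since $I$ is radical, we conclude that $I=\fa$.
\end{proof}

\section{The graded case without $F$-purity}

Without a splitting the argument of Section 3 is unavailable, and we use Hilbert series instead. For a graded Artinian module $Q$ over a standard graded $k$-algebra, define
\[
w(Q)=\sum_{d\in\mathbb Z}2^d\dim_kQ_d .
\]
The sum converges, and $w$ is additive on short exact sequences. In the next two lemmas we may assume that $k$ is infinite: passing to a rational function field $k(s)$ preserves both $w$ and the injectivity of $F$.

\begin{lemma}\label{weightlower}
Let $Q\neq0$ be a graded Artinian module with an injective Frobenius action such that $F(Q_d)\subseteq Q_{pd}$. Then $w(Q)\geq1$.
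\end{lemma}
\begin{proof}
Let $M$ be the graded dual of $Q$, and let $j=\dim M$. Choose linear forms $y_1,\dots,y_j$ such that $M$ is finite, of positive rank, over $A=k[y_1,\dots,y_j]$. Say $M$ is generated over $A$ in degrees at most $c$.

Suppose $M$ has a minimal $A$-generator of degree $t$. Dually, there is a nonzero $z\in Q_{-t}$ killed by all the $y_s$. Then $F^e(z)$ is a nonzero element of $Q_{-tq}$ killed by all the $y_s^q$. So $M/(y_1^q,\dots,y_j^q)M$ is nonzero in degree $tq$, and $tq\leq c+j(q-1)$. Letting $q$ grow gives $t\leq j$.

Some minimal homogeneous generator is not $A$-torsion. Hence $M$ contains $A(-t)$ for some $t\leq j$, and $w(Q)\geq2^{j-t}\geq1$.
\end{proof}

\begin{lemma}\label{weightupper}
Let $R$ be a standard graded algebra generated by $n$ linear forms. Suppose that every $H^t_\m(R)$ vanishes in positive degrees. Then $w(H^i_\m(R))\leq L(n,i)$ for $0\leq i<n$.
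\end{lemma}
\begin{proof}
Choose a filter regular sequence of general linear forms $x_1,\dots,x_i$, and put $R_{(s)}=R/(x_1,\dots,x_s)$. For $t\geq1$ there are exact sequences
\[
H^{t-1}_\m(R_{(s)})_{d+1}\to H^{t-1}_\m(R_{(s+1)})_{d+1}\to H^t_\m(R_{(s)})_d\xrightarrow{x_{s+1}}H^t_\m(R_{(s)})_{d+1}.
\]
The first three terms show, by induction on $s$, that all local cohomology of $R_{(s)}$ vanishes in degrees greater than $s$. The last three give
\[
2\,w(H^t_\m(R_{(s)}))\leq w(H^t_\m(R_{(s)}))+w(H^{t-1}_\m(R_{(s+1)})).
\]
Since $R_{(i)}$ is generated by $n-i$ linear forms, we obtain
\[
w(H^i_\m(R))\leq w(H^0_\m(R_{(i)}))\leq\sum_{d=0}^i2^d\binom{n-i-1+d}{d}.
\]

To evaluate this sum, take $R$ to be the graded version of $\Sigma_{n,i}$. It is Cohen--Macaulay of dimension $i$ and has no equations of degree at most $i$, so both inequalities in the last display are equalities. The description of its local cohomology in Example \ref{skeleton} gives $w(H^i_\m(R))=\sum_{|\sigma|\leq i}b_{|\sigma|}=L(n,i)$.
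\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
All $H^t_\m(R)$ are anti-nilpotent. In particular $F$ is injective on them, so they vanish in positive degrees.

For an $F$-compatible submodule $N$ of $H=H^i_\m(R)$, let $\init N$ be the span of the lowest-degree components of its nonzero elements. This is a graded $F$-compatible submodule. If $N\subsetneq N'$, then $\init N\subsetneq\init N'$. Indeed, choose $y\in N'\setminus N$ whose lowest component has the largest possible degree; that component cannot lie in $\init N$.

Thus a strict chain of $F$-compatible submodules yields a strict graded chain of the same length. By anti-nilpotency, $F$ is injective on each factor of the graded chain. Lemmas \ref{weightlower} and \ref{weightupper} show that its length is at most $w(H)\leq L(n,i)$.
\end{proof}

\section{Some examples}

The first example completes the proofs of Theorems \ref{main1} and \ref{main2}. Frobenius actions on the local cohomology of face rings were first analyzed in this way in \cite{EH}.

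\begin{example}\label{skeleton}
The ring $R=\Sigma_{n,i}$ is the completed face ring of the complex of all subsets of $\{1,\dots,n\}$ with at most $i$ elements. For a face $\sigma$, the space
\[
U_\sigma=\widetilde H^{\,i-|\sigma|-1}(\lk\sigma;\Fp)
\]
has dimension $b_{|\sigma|}$, since the link is again a skeleton of a simplex. Hochster's computation with the multigraded \v Cech complex \cite[Section 5.3]{BH} gives
\[
H^i_\m(R)=\bigoplus_aH_{-a},\qquad H_{-a}=k\otimes_{\Fp}U_{\operatorname{supp}a},
\]
where $a\in\mathbb N^n$ runs over the vectors whose support is a face.

In these terms $F\colon H_{-a}\to H_{-pa}$ is $\lambda\otimes u\mapsto\lambda^p\otimes u$. Multiplication by $x_t$ on $H_{-a}$ is zero if $a_t=0$, shrinks the support if $a_t=1$, and is the identity of $k\otimes U_{\operatorname{supp}a}$ if $a_t\geq2$.

Fix $j\leq i$, and choose arbitrary subspaces $W_\sigma\subseteq U_\sigma$ for $|\sigma|=j$. Then
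\[
\bigoplus_{|\operatorname{supp}a|<j}H_{-a}\ \oplus\bigoplus_{|\operatorname{supp}a|=j}k\otimes W_{\operatorname{supp}a}
\]
is an $F$-compatible submodule. Enlarging the $W_\sigma$ one dimension at a time, for $j=0,1,\dots,i$ in turn, produces a chain of length $L(n,i)$. Different choices for a fixed $j$ give different submodules, so
\[
N_p(n,i)\geq\max_jG_p(b_j)^{\binom nj}\geq B_p(n,i)^{1/(i+1)}.
\]

It remains to prove the asymptotic formula. The usual estimates for Gaussian binomial coefficients give
\[
p^{\lfloor b^2/4\rfloor}\leq G_p(b)\leq4(b+1)p^{b^2/4},
\]
and $G_p(b)\leq p^{b^2}$ because every subspace is the image of a square matrix. Also $b_j\leq b_0\,(i/(n-1))^j$, since $b_{j+1}/b_j=(i-j)/(n-j-1)$. Hence
\[
\log_pG_p(b_0)\leq\log_pN_p(n,i)\leq\log_pG_p(b_0)+b_0^2\left(\Big(1+\frac{i^2}{(n-1)^2}\Big)^n-1\right).
\]
If $1\leq i=o(\sqrt n)$, then $b_0=\binom{n-1}{i}\to\infty$ and the last term is $o(b_0^2)$. The formula follows.
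\end{example}

Ma also proved that the $H^i_\m(R)$ have finite length as $R\{F\}$-modules when $R$ is excellent and $F$-pure on the punctured spectrum \cite[Theorem 1.2]{Ma}. That result has no version uniform in the embedding dimension.

\begin{example}
Let $R$ be the completed cone over a smooth plane curve of degree $\delta\geq4$. It has embedding dimension $3$ and an isolated singularity. The part of $H^2_\m(R)$ of positive degree is $F$-compatible, is killed by a power of $F$, and has dimension $\binom{\delta-1}{3}$ over $k$. All its composition factors are copies of $k$, so $\ell_F(H^2_\m(R))\geq\binom{\delta-1}{3}$.
\end{example}

Nor can $F$-purity be replaced by $F$-injectivity, since by \cite[Example 2.16]{EH} an $F$-injective ring may have infinitely many $F$-compatible submodules in its local cohomology. We have not been able to settle the following two refinements.

\begin{question}\label{questions}
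\begin{enumerate}
\item Is $N_p(n,i)$ equal to the number of $F$-compatible submodules of $H^i_\m(\Sigma_{n,i})$?
\item Does the bound $\ell_F(H^i_\m(R))\leq L(n,i)$ hold for every stably FH-finite local ring of embedding dimension at most $n$?
\end{enumerate}
\end{question}

\end{document}
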